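\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\jj}{{\mathbf j}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\www}{\widetilde}
\newcommand{\oooo}{\overline}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remarks}[lemma]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Stokes regions with the same distinguished basis]
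{Stokes regions with the same distinguished basis
for hyperbolic and homogeneous singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Looijenga-Deligne map assigns to each Stokes region near a
moduli space of marked singularities a distinguished basis up to
signs. It is bijective for the simple singularities (Looijenga,
Deligne) and the simple elliptic singularities (Hertling,
Roucairol). We show that no other singularity has this property,
and that even injectivity fails in general. For every hyperbolic
singularity, two different Stokes regions have the same basis.
For the ordinary $d$-fold point in $n$ variables, with $d\geq 3$
and $n$ large, at least $2^{n/8}$ regions have the same basis.
These failures occur in every sufficiently small neighborhood
of the moduli space.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s1}

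\noindent
We prove three results on the correspondence between Stokes regions
and distinguished bases. The first says exactly when it is bijective.
The second and the third, which take up most of the paper, show that
it can fail to be injective and that its fibers can be arbitrarily large.

Let $f$ be an isolated hypersurface singularity with Milnor number
$\mu$. If the critical values of a morsification have pairwise
different imaginary parts, the horizontal rays from them to the right
determine a {\it distinguished basis} of the Milnor lattice, up to
signs. The connected components of the set of such morsifications are
the {\it Stokes regions}. They are taken in a $\mu$-dimensional
thickening of the moduli space of marked singularities of \cite{He11}.
The resulting map
\begin{equation}\label{1.1}
LD:\{\textup{Stokes regions}\}\to
\{\textup{distinguished bases}\}/\{\pm1\}^\mu
\end{equation}
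is the {\it Looijenga-Deligne map} \cite[Definition 3.10]{HR18}.

Looijenga \cite{Lo74} and Deligne \cite{De74} showed that $LD$ is
bijective for the simple singularities. Hertling and Roucairol
\cite[Theorem 7.1]{HR18} proved the same for the simple elliptic
singularities, using a covering theorem of Jaworski
\cite{Ja86}\cite{Ja88}. They defined $LD$ for all singularities
and postponed the general case. Hertling \cite{He12} had expressed
the hope that a suitable global base space is an atlas of
distinguished bases for every singularity. Related counting results
for affine cusp polynomials are in \cite{OST23}.

In general only the germ of the thickening along the moduli space
is canonical. So we ask whether $LD$ is injective or surjective for
arbitrarily small thickenings. The following table summarizes
theorem \ref{t3.1}. Each ``no'' holds for {\it every} sufficiently
small thickening.
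\begin{equation}\label{1.2}
\begin{array}{l|l|l}
f & \textup{surjective} & \textup{injective}\\ \hline
\textup{simple or simple elliptic} & \textup{yes (known)}
 & \textup{yes (known)}\\
\textup{hyperbolic} & \textup{no} & \textup{no}\\
x_1^d+...+x_n^d,\ d\geq 3,\ n\geq n_0(d) & \textup{no}
 & \textup{no}\\
\textup{all others} & \textup{no} & \textup{not decided here}
\end{array}
\end{equation}
In the third line some fiber has at least $2^{n/8}$ elements.

The failure of surjectivity follows quickly from a theorem of Ebeling
\cite{Eb18}. For the hyperbolic singularities we show that in a small
morsification certain critical values must form a very tight cluster.
A further critical value can be trapped at the height of this cluster.
It lies to the left or to the right of it and cannot pass through.
For the homogeneous singularities we construct polynomials which,
up to trivial changes, cannot be deformed without changing the order
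of the imaginary parts of their critical values. They are sums of many
blocks in separate variables. Each block can be replaced by its mirror
image without changing the distinguished basis.

Section \ref{s2} fixes the setting. Section \ref{s3} states the main
theorem and treats surjectivity. The sections \ref{s4} and \ref{s5}
deal with the hyperbolic singularities. The sections \ref{s6} and
\ref{s7}, which are independent of them, deal with the homogeneous
singularities.

\section{Thickenings and Looijenga-Deligne maps}\label{s2}

\noindent
We use the notions in \cite[sections 2 and 3]{HR18} and
\cite{AGV88}, but $n$ denotes the number of variables.
Let $f:(\C^n,0)\to(\C,0)$ be a singularity with Milnor lattice $Ml(f)$,
intersection form $I$ and set $\BB(f)$ of distinguished bases.
The Stokes matrix $S$ of a distinguished basis is upper triangular
and unipotent, with $S_{ij}=\pm I(\delta_i,\delta_j)$ for $i<j$.
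The sign depends only on $n$. The Coxeter-Dynkin diagram is connected.
Hence a small deformation of $f$ with only one critical value has
only one critical point \cite{La73}.

Let $A$ be the component of the moduli space $M_\mu^{mar}(f)$ of
marked singularities which contains $[(f,\pm\id)]$.

\begin{definition}\label{t2.1}
A {\it thickening} is a connected complex manifold $M$ which contains
$A$ as a closed subset and is covered by {\it charts} $U$ of the
following kind. Each $U$ is the base space of a good representative
of a universal unfolding of a marked singularity, and $A\cap U$ is its
$\mu$-constant stratum. On overlaps, the critical values and the
marked homology bundles are identified. Near the points of $A$ this
identification comes from a fiberwise coordinate change.
\end{definition}

This retains the properties in \cite[Theorem 3.8]{HR18} which we need.
An automorphism of a universal unfolding which acts by $\pm\id$ on
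the Milnor lattice is the identity on the base space
\cite[Theorem 3.1 (c)]{HR18}. So the transition germs along $A$ are
unique and satisfy the cocycle condition. Therefore a thickening is
obtained by the standard gluing of germs along a subspace, as in
\cite{WB59}, and any two thickenings agree near $A$. We fix one.

Also, a versal unfolding of a marked singularity $m\in A$ has a
unique classifying map to $(M,m)$ which respects the marking.
Indeed, this map is unique on a universal slice, and its continuation
off the slice is determined by the critical values.

Let $W\subset M$ be the set where two of the $\mu$ critical values,
counted with multiplicities, have the same imaginary part.
For $t\notin W$ we always number them so that
$$\Imm u_1<...<\Imm u_\mu.$$
Go from $u_i$ horizontally to the right, and then along the right half
of the boundary of the disk of values to the base point. The vanishing
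cycles along these paths form the {\it good basis}
$(\delta_1,...,\delta_\mu)$ of $t$. Through the marking it is an element of
$\BB(f)/\{\pm1\}^\mu$ \cite[Remark 3.11 (i)]{HR18}.
If two neighboring critical values exchange their heights without
colliding, and if their cycles are orthogonal, then the good basis
changes only by the exchange of these two cycles.

\begin{definition}\label{t2.2}
Let $N\subset M$ be an open neighborhood of $A$. Its
{\it Stokes regions} are the components of $N-W$. The good bases
define the map
$$LD_N:\pi_0(N-W)\to\BB(f)/\{\pm1\}^\mu.$$
A statement holds {\it for all small $N$} if there is a neighborhood
$N_0$ of $A$ such that it holds for every open $N$ with
$A\subset N\subset N_0$.
\end{definition}

\section{The main theorem and the question of surjectivity}\label{s3}

\begin{theorem}\label{t3.1}
(a) If $f$ is simple or simple elliptic, every neighborhood of $A$
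contains an $N$ for which $LD_N$ is bijective. For any other $f$,
the map $LD_N$ fails to be surjective for all small $N$.

\medskip
(b) Let $f$ be any hyperbolic singularity. Then $LD_N$ fails to be
injective for all small $N$.

\medskip
(c) For each $d\geq 3$ there is a number $n_0(d)$ with the following
property. If $n\geq n_0(d)$ and $f=x_1^d+...+x_n^d$, then for all
small $N$ some fiber of $LD_N$ has at least $2^{n/8}$ elements.
\end{theorem}

Part (b) is proved in section \ref{s5}, part (c) in section \ref{s7}.

\medskip
{\bf Proof of (a):}
The first statement is a reformulation of \cite[Theorem 7.1]{HR18}.
There the thickening is $\C^\mu$ or $\C^{\mu-1}\times\HH$.
The real Euler flow gives an action $t\mapsto s\cdot t$ of $\R_{>0}$
which preserves each Stokes region and contracts the space to $A$
for $s\to0$. Each neighborhood of $A$ contains an open neighborhood
$N$ which is stable under all $s\leq 1$. A compact path in a Stokes
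region can be contracted into $N$. So each Stokes region meets $N$
in a nonempty connected set.

For the second statement consider the triples $(P,r,\eta)$, where $P$
is a polynomial of degree $\leq\mu+1$ and $r,\eta>0$, with the
following properties. The fibers over $|\tau|\leq\eta$ are smooth along
the sphere $|x|=r$ and transversal to it. The set
$\{|x|\leq r,\,|P|\leq\eta\}$ contains exactly $\mu$ critical points.
They are nondegenerate, and their values lie in the open disk and have
pairwise different imaginary parts.

These triples form a semialgebraic set, which has finitely many
components. The numbers $|I(\delta_i,\delta_j)|$ for the horizontal
paths are locally constant on it, hence bounded. Each singularity in
$A$ has, in suitable coordinates, a universal unfolding by polynomials
of degree $\leq\mu+1$. So near $A$ the intersection numbers in all good
bases are uniformly bounded. If $f$ is neither simple nor simple
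elliptic, every integer occurs as an intersection number in some
distinguished basis \cite[Theorem 1]{Eb18}.
\hfill$\Box$

\begin{remarks}\label{t3.2}
(i) We do not determine all singularities for which $LD$ is injective.
The first undecided cases are the exceptional unimodal singularities.
Our proof gives no explicit value of $n_0(d)$.

(ii) As in \cite{HR18}, the set $W$ includes the walls between
orthogonal cycles. Both constructions use such walls.

(iii) The theorem concerns Stokes regions near $A$. It makes no claim
about larger manifolds containing $M$, or about two morsifications
with the same critical values.
\end{remarks}

\section{Small morsifications of the hyperbolic singularities}\label{s4}

\noindent
Fix $p_1,p_2,p_3\geq2$ with $\chi:=\sum_j 1/p_j-1<0$.
We work in three variables, since stabilization changes neither
the base spaces nor the critical values nor the Stokes matrices.
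Each singularity in $A$ is right equivalent to some
$f_\kappa=\kappa x_1x_2x_3+\sum_j x_j^{p_j}$ with $\kappa\neq0$
\cite[ch.\ 15]{AGV85}. Here $\mu=p_1+p_2+p_3-1$. The family
\begin{equation}\label{4.1}
t_0+\kappa x_1x_2x_3+\sum_{j=1}^3P_j(x_j),\qquad
P_j(x)=\sum_{k=1}^{p_j}a_{jk}x^k,\quad a_{jp_j}=1,
\end{equation}
is a universal unfolding of each $f_\kappa$.

\subsection{Lattices}\label{s4.1}
We use the form $-I$, whose matrix is $S+S^t$. Gabrielov's diagram
$T(q_1,q_2,q_3)$ describes the orthogonal sum of a null lattice of
rank one and the lattice of a star whose arms have $q_j-1$ vertices.
The lattice of the star is positive definite if $\sum 1/q_j>1$, and
semidefinite of corank one if $\sum 1/q_j=1$. Otherwise it is
nondegenerate with exactly one negative eigenvalue. The last two cases
give the Milnor lattices of the simple elliptic and the hyperbolic
singularities \cite{Ga74}\cite[sections 2 and 3]{GH15}.

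The first case belongs to the {\it affine cusp polynomials}
\begin{equation}\label{4.2}
G=\kappa x_1x_2x_3+\sum_j Q_j(x_j),\quad \kappa\neq0,\quad
\deg Q_j=q_j\geq1,\quad \sum_j 1/q_j>1.
\end{equation}
They are convenient. They are also Newton nondegenerate at infinity,
because the exponents on each face at infinity are linearly independent.
So they are tame \cite{Br88}, and their fibers over a bounded set are
transversal to all large spheres \cite{NZ90}. The second homology of a
general fiber has a distinguished basis of vanishing cycles with
diagram $T(q_1,q_2,q_3)$, see \cite{Br88} and \cite[section 3]{ET11}.
In particular, it contains no isotropic sublattice of rank two.

Let $\nu$ generate the radical of $Ml(f)$, which is the fixed lattice
of the monodromy. All Picard-Lefschetz transformations fix $\nu$.
So $\nu$ is a global flat section of the homology bundle of any
morsification. Write it as a column vector with respect to a given
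distinguished basis. Then $S\nu=-S^t\nu$. Define
\begin{equation}\label{4.3}
\supp\nu:=\{i\,|\,\nu_i\neq0\textup{ and }(S\nu)_i\neq0\}.
\end{equation}
The largest $i$ with $\nu_i\neq 0$ belongs to $\supp\nu$.
We use the same notation for vectors in the radical of a simple
elliptic singularity.

A set $J$ of consecutive indices is an {\it elliptic interval} if
$(S_{ij})_{i,j\in J}$ is a Stokes matrix of a simple elliptic
singularity. Then the $\delta_j$ with $j\in J$ span a space which
contains an isotropic plane. Modulo $\nu$ the form is nondegenerate
with only one negative eigenvalue, so this plane contains $\nu$.
Hence $\nu_i=0$ for $i\notin J$.

\begin{lemma}\label{t4.1}
Let $t\in M-W$, with its good basis, and let $D$ be a closed disk in
the disk of values. Suppose that, over some regular value in $D$,
the class $\nu$ is a rational combination of cycles which vanish along
paths in $D$. Then $u_i\in D$ for all $i\in\supp\nu$.
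\end{lemma}

{\bf Proof:}
Suppose $u_i\notin D$. Then one of the two horizontal rays from $u_i$
misses $D$. All cycles which vanish along paths in the complement of
the left ray are combinations of the $\delta_j$ with $j\neq i$.
So $\nu_i=0$ if the left ray misses $D$.

Let $\delta_j^\vee$ be the cycle for the path which goes from $u_j$ to
the left and then below all critical values to the base point.
If the right ray misses $D$, the same argument shows that the
coefficient of $\delta_i^\vee$ in $\nu$ is zero. Let $s_k$ be the
reflection in $\delta_k$. Then $\delta_j^\vee=s_1...s_{j-1}\delta_j$, and
$$\delta_j-\delta_j^\vee
=\sum_{k<j}s_1...s_{k-1}(\delta_j-s_k\delta_j)
=\sum_{k<j}S_{kj}\delta_k^\vee.$$
So this coefficient is $(S\nu)_i$.
\hfill$\Box$

\subsection{An inequality for the critical values}\label{s4.2}

\begin{proposition}\label{t4.2}
There is a neighborhood $N_0$ of $A$ such that for each $t\in N_0-W$
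and each elliptic interval $J$ of its good basis
\begin{equation}\label{4.4}
\diam\{u_j\,|\,j\in J\}>2\diam\{u_j\,|\,j\in\supp\nu\}.
\end{equation}
\end{proposition}

{\bf Proof:}
Otherwise \eqref{4.4} fails for a sequence $F_l\to f_\kappa$ in the
family \eqref{4.1}. We may assume $t_0=0$, and we pass to subsequences
freely. Put $K_0:=1+\sum p_j^2$. Fix a Milnor ball and a radius $\eta$
for the disk of values. Take $\eta$ so small that $|\kappa|\eta^\chi>K_0$
and that the ball contains the polydisk with radii $\eta^{1/p_j}$.

\medskip
{\it Step 1: A limit of the form \eqref{4.2}.}
Let $\kappa_l$ and $a_{jk}$ be the coefficients of $F_l$. For $\rho>0$ put
$$X_j(\rho):=\min_{k:\,a_{jk}\neq0}(\rho/|a_{jk}|)^{1/k}
\leq\rho^{1/p_j},\qquad
K_l(\rho):=|\kappa_l|X_1X_2X_3/\rho .$$
Then
$$F_l^\rho:=\rho^{-1}F_l(X_1x_1,X_2x_2,X_3x_3)
=K_l(\rho)\frac{\kappa_l}{|\kappa_l|}x_1x_2x_3+\sum_j\www P_j(x_j),$$
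where the largest coefficient of each $\www P_j$ has modulus 1.

For $l\to\infty$ we have $K_l(\rho)\to|\kappa|\rho^\chi$, locally
uniformly in $\rho>0$. For fixed $l$, the orders $o_j$ of the $P_j$
at 0 satisfy $\sum1/o_j>1$, because otherwise 0 would be a degenerate
critical point of $F_l$. Thus $K_l(\rho)\to0$ for $\rho\to0$.
So there are $\rho_l>0$ with $\rho_l\to0$, $K_l(\rho_l)=K_0$ and
$K_l\geq K_0$ on $[\rho_l,\eta]$.

We may assume that $F_l^{\rho_l}$ converges to a polynomial $G$.
Let $q_j\geq1$ be the degree of the limit of $\www P_j$.
By the definition of $X_j$ there is a constant $C$ with
$X_j(s\rho_l)\leq Cs^{1/q_j}X_j(\rho_l)$ for all $s\geq1$ and large $l$.
If $\sum1/q_j\leq1$, this gives $K_l\leq C^3K_0$ on $[\rho_l,\eta]$.
That is impossible, as $|\kappa|\rho^\chi$ is unbounded.
So $G$ has the form \eqref{4.2}.

\medskip
{\it Step 2: A torus which represents $\nu$.}
Let $\rho=|\tau|\in[\rho_l,\eta]$ and $|x_1|=|x_2|=1$.
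By Rouch\'e's theorem, the equation $F_l^\rho=\tau/\rho$ has exactly one
solution with $|x_3|<1$. These solutions give a torus in
$F_l^{-1}(\tau)$, which depends continuously on $\tau$.
On it the Gelfand-Leray form is a nonzero constant times
$$\frac{dx_1\wedge dx_2}{x_1x_2(1+w)}\qquad\textup{with}\quad
|w|=|\www P_3'(x_3)|/K_l(\rho)<1.$$
As $\Ree\,(1+w)^{-1}>0$, its integral is not zero.
So the tori form a nonzero flat section over the regular values in
the annulus $\rho_l\leq|\tau|\leq\eta$. This section is single valued on
$|\tau|=\eta$. Hence it is a nonzero multiple of $\nu$.

Choose $R>1$ such that the critical values of $G$ lie in $|\tau|<R$.
Choose a large ball $B$ which contains the unit polydisk and the
critical points of $G$, such that the fibers of $G$ over
$|\tau|\leq7R$ are transversal to $\partial B$ and to all larger spheres.
For large $l$ the restriction of $F_l^{\rho_l}$ to $B$ is a
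morsification of $G$. Call the corresponding critical points of $F_l$
{\it inner}. The tori over $|\tau|=\rho_l$ lie in $B$.
So $\nu$ is a rational combination of cycles which vanish at inner
points along paths in $|\tau|\leq R\rho_l$. Lemma \ref{t4.1} gives
$|u_j|\leq R\rho_l$ for $j\in\supp\nu$. As \eqref{4.4} fails,
$|u_j|\leq5R\rho_l$ for all $j\in J$.

\medskip
{\it Step 3: The contradiction.}
Let $D'$ be a disk around 0, with radius between $6R\rho_l$ and
$7R\rho_l$, without critical values on its boundary.
For the $u_i\in D'$, the horizontal paths within $D'$ give linearly
independent cycles $\delta_i'$. Since $J$ is an interval, the
$\delta_j'$ with $j\in J$ arise from the $\delta_j$ by transport along
one common path.

Now $\nu$ lies in the span of the $\delta'_j$ with $j\in J$, and also
in the span of the inner $\delta_i'$. So some $j\in J$ is inner.
Over $D'$ the parallel transport can be chosen to preserve
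$\partial B$. Therefore the inner $\delta_i'$ are orthogonal to the
others. The diagram of $J$ is connected, so all $j\in J$ are inner.
But then the vanishing lattice of $G$ contains an isotropic
sublattice of rank two.
\hfill$\Box$

\section{Two Stokes regions with the same basis}\label{s5}

\noindent
We keep the notations of section \ref{s4} and assume
$p_1\leq p_2\leq p_3$. One of the triples $(3,3,3)$, $(2,4,4)$,
$(2,3,6)$ is componentwise at most $(p_1,p_2,p_3)$. Call it
$(p_1',p_2',p_3')$. It belongs to a simple elliptic singularity of type
$\www E_6$, $\www E_7$ or $\www E_8$, with Milnor number
$\mu'=\sum p_j'-1$.

\begin{lemma}\label{t5.1}
This singularity has a distinguished basis $(\beta_1,...,\beta_{\mu'})$
and a vector $\nu'$ in the radical with
$$I(\beta_1,\beta_2)=0,\qquad \nu'_2=0,\qquad
\supp\nu'=\{1,3,4,...,\mu'\}.$$
Any vector in the radical with second coordinate $0$ is a multiple
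of $\nu'$.
\end{lemma}

{\bf Proof:}
Start with a basis $(\alpha_1,...,\alpha_{\mu'})$ with Gabrielov's
diagram, numbered as in \cite[Fig.\ 2]{Eb18}. The cycles
$\alpha_2,...,\alpha_{\mu'}$ form the star. Its center is
$\alpha_{\mu'}$, and the numbers increase along each arm towards the
center. The cycle $\alpha_2$ is the tip of a longest arm, and
$\nu':=\alpha_1-\alpha_{\mu'}$ lies in the radical.
Thus $I(\alpha_1,\alpha_2)=0$.

The cycles $\alpha_3,...,\alpha_{\mu'}$ form a star of type $E_6$, $E_7$
or $E_8$. Let $S_0$ be its Stokes matrix and $c=-S_0^{-1}S_0^t$ its
Coxeter element. Full twists of the last $\mu'-2$ strings give the
distinguished bases
$$(\beta_1,...,\beta_{\mu'})
=(\alpha_1,\alpha_2,c^{-k}\alpha_3,...,c^{-k}\alpha_{\mu'}).$$
In such a basis $\nu'$ has the coordinates $(1,0,b)$ with $b=-c^ke$,
where $e$ is the unit vector at the center.

Let a vector $b$ have the entry $b_0$ at the center and the entries
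$b_1,b_2,...$ outwards along an arm, followed by 0. Then $S_0b$ has the
entries $b_0$ and $b_r-b_{r-1}$, and $b'=cb$ is given by
$$b_0'=\sum_{\textup{arms}}b_1-b_0,\qquad b_r'=b_0'+b_{r+1}-b_1.$$
All entries of $-ce$ are 1. Iteration gives the following vectors
$b=-c^ke$.
$$\begin{array}{c|c|c|l|l|l}
 & k & \textup{center} & \multicolumn{3}{c}{\textup{arms}}\\ \hline
\www E_6 & 3 & 3 & 2 & 2,1 & 2,1\\
\www E_7 & 4 & 4 & 2 & 3,2 & 3,2,1\\
\www E_8 & 5 & 5 & 3 & 4,2 & 4,3,2,1
\end{array}$$
The entries are positive and decrease strictly from the center outwards.
So $3,...,\mu'\in\supp\nu'$. Also $(S\nu')_1=-(S^t\nu')_1=-1$.
The last claim holds because $\beta_3,...,\beta_{\mu'}$ span a
definite lattice.
\hfill$\Box$

\bigskip
Let $M'=\C^{\mu'-1}\times\HH$ be the thickening in \cite{HR18} for this
simple elliptic singularity. By \cite[Theorem 7.1]{HR18}, some Stokes
region in $M'$ has the basis $(\beta_1,...,\beta_{\mu'})$.
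By Jaworski's theorem \cite[Theorem 6.2]{HR18}, the Lyashko-Looijenga
map is a covering over the configurations of $\mu'$ different values.
The set
$$Z:=\{z\in\C\,|\,|z|>\mu',\ \Imm z<3\}$$
is simply connected. It meets the strip $1<\Imm z<3$ in a right and a
left half strip. So there is a holomorphic map $t:Z\to M'$ such that
$t(z)$ has the critical values
$$\ii,\ z,\ 3\ii,\ 4\ii,\ ...,\ \mu'\ii\qquad(\ii=\sqrt{-1}),$$
and has the good basis $(\beta_1,...,\beta_{\mu'})$ on the right half
strip. As $I(\beta_1,\beta_2)=0$, the good basis for $\Imm z<1$ is
$(\beta_2,\beta_1,\beta_3,...)$. On the left half strip it is again
$(\beta_1,...,\beta_{\mu'})$.

Let $\jj(z)$ be the $j$-invariant of the component of $t(z)$ in $\HH$.
The next lemma is a variant of Jaworski's description of the limit
behaviour \cite[Proposition 2]{Ja88}.

\begin{lemma}\label{t5.2}
For $z\to\infty$ in $Z$ we have $\jj(z)=Cz^\gamma(1+o(1))$ with
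$C\neq0$ and $\gamma>0$.
\end{lemma}

{\bf Proof:}
The Lyashko-Looijenga map of the Legendre family over
$\C^{\mu'-1}\times(\C-\{0,1\})$ is algebraic. So $\jj$ is a branch of an
algebraic function, and it suffices to show $\jj(z)\to\infty$.

Otherwise the Legendre parameter converges in $\C-\{0,1\}$ along some
sequence $z_l\to\infty$. Choose $s_l>0$ such that the component of
$s_l\cdot t(z_l)$ in $\C^{\mu'-1}$ has norm 1, and pass to a limit.
The critical values $s_lz_l$ are bounded, so $s_l\to0$.
Thus the other $\mu'-1$ critical values tend to 0. The limit has the
critical value 0 and a nonzero component in $\C^{\mu'-1}$.
So it lies neither in the $\mu$-constant stratum nor in one of its
translates by a constant. Hence all its singularities are simple
\cite{Sa74}\cite[ch.\ 15]{AGV85}, and the cycles which vanish near the
value 0 span a definite lattice. But this lattice contains the
$\beta_j$ with $j\neq2$, and thus the isotropic vector $\nu'$.
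\hfill$\Box$

\bigskip
{\bf Proof of theorem \ref{t3.1} (b):}
Let $N\subset N_0$, with $N_0$ as in proposition \ref{t4.2}.

\medskip
{\it Step 1: A path of simple elliptic singularities in $N$.}
Choose monic polynomials $P_j$ of degree $p_j$ with a zero of exact
order $p_j'$ at 0. We require that their $\mu-\mu'$ other critical
points are nondegenerate, and that the values there have nonzero and
pairwise different imaginary parts. This is possible: for $p_j>p_j'$
these values are local coordinates near $x^{p_j}+x^{p_j'}$, by
Vandermonde's determinant. Put
$$H_K:=Kx_1x_2x_3+\sum_jP_j(x_j).$$
The nonzero critical points of the $P_j$ give $\mu-\mu'$ nondegenerate
critical points of $H_K$ on the axes. For large $|K|$ the origin is a
simple elliptic singularity of type $(p_1',p_2',p_3')$. Its
$j$-invariant is a rational function of $K$ with a pole at $\infty$,
where the elliptic curve degenerates to the triangle $x_1x_2x_3=0$
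(see \cite[1.11]{Sa74}).

By lemma \ref{t5.2}, this $j$-invariant equals $\jj(z)$ for a holomorphic
function $K=K(z)=C'z^{\gamma'}(1+o(1))$ with $C'\neq0$ and $\gamma'>0$,
defined for large $z\in Z$. With $s=|K(z)|^{1/\chi}$ put
$$h(z):=s\,H_{K(z)}(s^{-1/p_1}x_1,s^{-1/p_2}x_2,s^{-1/p_3}x_3).$$
This is a member of \eqref{4.1} with $\kappa=K/|K|$. For $z\to\infty$
we have $h(z)-f_\kappa\to0$, the critical points just listed tend
to 0, and a continuous branch of $\arg\kappa$ stays in a compact interval.
Mark the $f_\kappa$ by parallel transport over this interval.
Then for large $R\geq3\mu'$ the arc
$$\Gamma:=\{z\,|\,|z|=R,\ \Imm z\leq2\}$$
gives a path $h:\Gamma\to N$. Let $z_+$ and $z_-$ be the right and the
left end of $\Gamma$.

\medskip
{\it Step 2: A path of morsifications.}
Mark the simple elliptic singularity of $h(z_+)$ so that its point in
$\HH$ is the component of $t(z_+)$, and transport this marking along
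$\Gamma$. The resulting path in $\HH$ and the component of $t(z)$ both
lift $\jj(z)$. They coincide, because the $j$-function is unramified
over large values.

The germ $(M,h(z))$ is the product of the base spaces of the
singularities of $h(z)$ \cite[subsection 2.3]{HR18}. The classifying
maps to $M'$ are unique, so they glue along the path. Together with
the other $\mu-\mu'$ critical values they give local isomorphisms to
$M'\times\C^{\mu-\mu'}$. Hence for small $\varepsilon>0$ there is a path
$h_\varepsilon:\Gamma\to N$ near $h$ whose component in $M'$ is
$\varepsilon\cdot t(z)$ and whose other critical values are those
of $h(z)$.

For small $\varepsilon$ this path meets $W$ only at the two points with
$\Imm z=1$. There two orthogonal cycles are exchanged. So
$h_\varepsilon(z_+)$ and $h_\varepsilon(z_-)$ have the same good basis.
It has an elliptic interval $J$ which carries the basis of lemma
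\ref{t5.1}. We renumber the indices in $J$ as $1,...,\mu'$.

\medskip
{\it Step 3: The two ends lie in different Stokes regions.}
First we show $\nu_2=0$. Otherwise $(S^t\nu)_2=\nu_2\neq0$, so
$2\in\supp\nu$. Also the largest $i$ with $\nu_i\neq0$ is in $\supp\nu$,
and $i\geq3$ because $\beta_1,\beta_2$ span a definite lattice.
Then \eqref{4.4} at $h_\varepsilon(z_+)$ gives $R+\mu'>2(R-\mu')$,
contrary to $R\geq3\mu'$. So $\nu$ is a multiple of $\nu'$, and
$\supp\nu=J-\{2\}$.

The function $\Ree(u_2-u_1)$ is positive at $h_\varepsilon(z_+)$ and
negative at $h_\varepsilon(z_-)$. If both points were in one Stokes
region of $N$, it would vanish somewhere in this region. There
$$|u_2-u_1|=\Imm(u_2-u_1)<|u_3-u_1|
\leq\diam\{u_j\,|\,j\in\supp\nu\}.$$
As $\supp\nu=J-\{2\}$, this contradicts \eqref{4.4}.
\hfill$\Box$

\section{Rigid polynomials and Stokes regions}\label{s6}

\noindent
From now on $d\geq3$, $f=x_1^d+...+x_n^d$ and $\mu=(d-1)^n$.
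Let $\PP_n$ be the set of polynomials of degree $d$ in $n$ variables
whose top part has an isolated singularity. Each has $\mu$ critical
points, counted with multiplicities. An {\it ordinary $d$-fold point}
is a germ whose lowest part has degree $d$ and an isolated singularity.

\begin{lemma}\label{t6.1}
Let $F_l$ converge near $0$ to an ordinary $d$-fold point, and let
$x_l\to0$ be critical points of $F_l$ of multiplicity $<d$. Then there
are $\lambda_l>0$ with $\lambda_l\to0$ such that a subsequence of
$$\www F_l(x):=\lambda_l^{-d}\bigl(F_l(x_l+\lambda_lx)-F_l(x_l)\bigr)$$
converges locally uniformly to some $w\in\PP_n$ with at least two
different critical values.
\end{lemma}

{\bf Proof:}
Take $\lambda_l=\max_{0<|\alpha|<d}
|\partial^\alpha F_l(x_l)|^{1/(d-|\alpha|)}$. By Taylor's formula a
subsequence converges to some $w\in\PP_n$ with a critical point of
multiplicity $<d$ at 0. The family $s^dw(x/s)$ deforms the top part of $w$.
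If $w$ had only one critical value, 0 would be its only critical point,
and this family would be $\mu$-constant. But $\mu$-constant deformations
of a homogeneous singularity have constant multiplicity \cite{GK75}.
\hfill$\Box$

\bigskip
A germ of multiplicity $\geq d$ with Milnor number $(d-1)^n$ is an
ordinary $d$-fold point. So in a $\mu$-constant family this property is
closed, and by lemma \ref{t6.1} it is open. Thus all singularities in
$A$ are ordinary $d$-fold points.

A {\it numbered polynomial} is a $v\in\PP_n$ with $\mu$ different
critical points, together with a numbering $\xi_1(v),...,\xi_\mu(v)$
of them. Put $\one=(1,...,1)$ and
$$u(v):=(v(\xi_i))_i,\qquad
C_v:=\{(h(\xi_i))_i\,|\,h\in\C[x],\ \deg h\leq d\}\subset\C^\mu.$$
Then $C_v$ is the image of the differential of $u$ at $v$.

The ideal of the $\partial_jv$ is radical, and the top parts of the
$\partial_jv$ form a regular sequence. So a polynomial $h$ which vanishes
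at all $\xi_i$ has the form $\sum\ell_j\partial_jv$ with
$\deg\ell_j\leq\deg h-d+1$. For $\deg h\leq d$ the $\ell_j$ are unique,
as $d\geq3$. It follows that the $\xi_i$ lie in no affine hyperplane,
and that
\begin{equation}\label{6.1}
\dim C_v=c_n:=\binom{n+d}{d}-n(n+1).
\end{equation}

\begin{definition}\label{t6.2}
A numbered polynomial $v$ is {\it rigid} if the sequence $\Imm u_i(v)$
is weakly increasing and not constant, and if the following holds.
If $h\in C_v$ satisfies $\Imm h_i\leq\Imm h_{i+1}$ for all $i$ with
$\Imm u_i(v)=\Imm u_{i+1}(v)$, then $h\in\R u(v)+\C\one$.
\end{definition}

For a rigid $v$ fix a set $I_0$ of $n+1$ indices such that the $\xi_i(v)$,
$i\in I_0$, are affinely independent. Call a numbered polynomial $w$
{\it normalized} if
$$\xi_i(w)=\xi_i(v)\ \ (i\in I_0),\qquad u_1(w)=u_1(v),\qquad
\Imm u_\mu(w)=\Imm u_\mu(v).$$

\begin{lemma}\label{t6.3}
A rigid $v$ is isolated among the normalized numbered polynomials $w$
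for which $\Imm u_i(w)$ is weakly increasing.
\end{lemma}

{\bf Proof:}
Otherwise let $h\neq0$ be a limit of vectors $(w-v)/\|w-v\|$ with $w\to v$.
By rigidity $(h(\xi_i))_i\in\R u(v)+\C\one$, and by the normalization
this vector is zero. So $h=\sum\ell_j\partial_jv$ with affine $\ell_j$.
In the direction $h$, the point $\xi_i$ moves with velocity
$-(\ell_j(\xi_i))_j$. This vanishes for $i\in I_0$. Hence $h=0$,
a contradiction.
\hfill$\Box$

\bigskip
Let $v$ be rigid, and mark its top part so that it is a point of $A$.
Choose a polynomial $q$ with $q(\xi_k)=k\ii$ for all $k$, and an integer
$e>\deg q$. Then
\begin{equation}\label{6.2}
v_s(x):=s^d\,(v+s^eq)(x/s)
\end{equation}
is an unfolding of the top part. Let $s\mapsto t_v(s)\in M$ be a
classifying map. The $k$-th critical value is
$s^d(u_k(v)+s^ek\ii+O(s^{2e}))$. So for small $s>0$ we have
$t_v(s)\notin W$, and the numbering by height is the numbering of $v$.

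\begin{proposition}\label{t6.4}
Consider finitely many rigid polynomials $v$ with marked top parts.
Suppose that no two of the vectors $u(v)$ are related by
$u\mapsto au+b\one$ with $a>0$, $b\in\C$. Then for all small $N$, and
for sufficiently small $s>0$, the points $t_v(s)$ lie in pairwise
different Stokes regions of $N$.
\end{proposition}

{\bf Proof:}
Fix one $v$. Let $F$ be a function with $\mu$ critical points $\xi_i(F)$
whose values $u_i(F)$ have strictly increasing imaginary parts.
Let $\psi$ be the affine map with $\psi(\xi_i(v))=\xi_i(F)$ for $i\in I_0$.
Define $a>0$ and $b\in\C$ by
$$au_1(F)+b=u_1(v),\qquad \Imm(au_\mu(F)+b)=\Imm u_\mu(v).$$
Put $G=aF\circ\psi+b$. Let $G^{\leq d}$ be its Taylor polynomial of
degree $d$ at a fixed one of the points $\xi_i(v)$, $i\in I_0$. Define
$$\Delta(F):=\|G^{\leq d}-v\|
+\sum_i|\psi^{-1}\xi_i(F)-\xi_i(v)|+\sum_i|au_i(F)+b-u_i(v)|,$$
and $\Delta(F):=\infty$ if $\psi$ is not invertible.

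Choose $\varepsilon>0$ smaller than the distance from $v$ to the
complement of $\PP_n$, smaller than half the distances between the
$\xi_i(v)$, and smaller than the isolation radius in lemma \ref{t6.3}.
If $\psi$ is not invertible, then $G^{\leq d}\notin\PP_n$. So
$\min(\Delta,\varepsilon)$ is continuous on $U-W$ for each chart $U$.

\medskip
{\it Claim 1: If $F_l$ converges to an ordinary $d$-fold point and
$\Delta(F_l)<\varepsilon$, then $\Delta(F_l)\to0$.}

We show that each subsequence has a further subsequence with this
property. Apply lemma \ref{t6.1} and write
$$\psi_l=x_l+\lambda_l\psi_l',\qquad
G_l=a_l'\www F_l\circ\psi'_l+b_l'.$$
All $\mu$ critical points of $\www F_l$ tend to those of $w$. So the
$\psi_l'$ are bounded. The critical values of $G_l$ are bounded, and $w$
has two different critical values. So $a_l'$ and $b_l'$ are bounded.
Hence a subsequence of $G_l$ converges locally uniformly to a polynomial
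$G=a'w\circ\psi'+b'$ of degree $\leq d$, with $\|G-v\|\leq\varepsilon$.
Thus $G\in\PP_n$, and $\psi'$ is invertible. The limits of the
$\psi_l^{-1}\xi_i(F_l)$ make $G$ a normalized numbered polynomial
with weakly increasing $\Imm u_i(G)$. Lemma \ref{t6.3} gives $G=v$.

This proves the claim. It also shows that $G_l\to v$ locally uniformly,
and that along these subsequences the linear part of $\psi_l$ is
$\lambda_l$ times a sequence which converges in $GL_n(\C)$.

\medskip
{\it Claim 2: If in addition $\Phi_l$ are coordinate changes which
converge to a coordinate change, then $\Delta(F_l\circ\Phi_l)\to0$.}

Let $\hat\psi_l$ be the affine map for $F_l\circ\Phi_l$. On bounded sets,
$\Phi_l^{-1}\circ\psi_l$ differs by $O(\lambda_l^2)$ from an affine map.
It agrees with $\hat\psi_l$ at the $\xi_i(v)$, $i\in I_0$. So it differs
by $O(\lambda_l^2)$ from $\hat\psi_l$. Therefore
$\psi_l^{-1}\circ\Phi_l\circ\hat\psi_l\to\id$ locally uniformly,
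which gives the claim.

\medskip
By claim 1, near each point of $A$ the set $\{\Delta<\varepsilon\}$
equals $\{\Delta\leq\varepsilon/2\}$. So it is open and closed there in
the complement of $W$. By both claims its germ does not depend on the
chart. We obtain a section over $A$ of the sheaf
$$O\mapsto\{\textup{open and closed subsets of }O-W\}.$$
A section over a closed subset of a paracompact space extends to a
neighborhood \cite[II.3.3]{Go58}. This gives a neighborhood $N_v$ of $A$
and an open and closed subset $\Theta_v\subset N_v-W$.

Clearly $\Delta(v_s)\to0$ for $s\to0$. By claim 2, $t_v(s)\in\Theta_v$
for small $s>0$. For any other $v'$ in our collection, the normalized
critical values of $t_{v'}(s)$ tend to a vector different from $u(v)$.
By claim 1, $t_{v'}(s)\notin\Theta_v$ for small $s>0$.
So the proposition holds for all $N\subset\bigcap_vN_v$.
\hfill$\Box$

\section{Construction of rigid polynomials}\label{s7}

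\subsection{Blocks in seven and eight variables}\label{s7.1}
Let $m\in\{7,8\}$ and $\mu_m=(d-1)^m$. Then
\begin{equation}\label{7.1}
2c_m\leq\mu_m.
\end{equation}
Indeed, for $d=3$ we have $c_7=64$ and $c_8=93$. The ratio
$2\binom{m+d}{d}/(d-1)^m$ decreases in $d$ and is less than 1 for $d=4$.

\begin{lemma}\label{t7.1}
For all pairs $(v,w)$ of numbered polynomials in $\PP_m$ outside a
nowhere dense analytic subset, $C_v\cap C_w=\C\one$, and $C_v+C_w$
contains no unit vector $e_i$.
\end{lemma}

{\bf Proof:}
First we show that the space of numbered polynomials is connected.
As in \cite{Ha79}, we check that the monodromy group of the critical
points is doubly transitive and contains a transposition.

For $d\geq3$, being critical at two given points imposes $2m$ independent
linear conditions. So the triples $(v,\xi,\xi')$ with critical points
$\xi\neq\xi'$ form an irreducible variety. This gives double transitivity.
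Next take $q_1(x_1)+q_2(x')\in\PP_m$, where $q_2$ has only nondegenerate
critical points and $q_1$ has exactly one degenerate critical point,
of type $A_2$ at 0. Add $x_1\ell(x')$ with a small affine function $\ell$.
For a critical point $\xi'$ of $q_2$, eliminating $x'$ near $(0,\xi')$
gives
$$q_2(\xi')+q_1(x_1)+\ell(\xi')x_1+O(\|\ell\|^2x_1^2).$$
Its two critical points near 0 collide along a smooth hypersurface with
tangent space $\ell(\xi')=0$. These hypersurfaces are pairwise different.
A loop around a general point of one of them gives a transposition.

Now let $(v,w)$ minimize $\dim C_v\cap C_w$. Exchanging the numbers $i$
and $j$ for $w$ replaces the projection $C_w\to\C^{\mu_m}/C_v$ by
$$h\mapsto h-(h_i-h_j)(e_i-e_j)\mod C_v.$$
This raises the rank if $e_i-e_j\notin C_v+C_w$ and if $h_i\neq h_j$ for
some $h\in C_v\cap C_w$. So each pair $(i,j)$ satisfies one of the
conditions
$$e_i-e_j\in C_v+C_w,\qquad\quad h_i=h_j\textup{ for all }
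h\in C_v\cap C_w.$$
Both are equivalence relations. Hence one of them holds for all pairs.
It cannot be the first, because $C_v+C_w$ contains $\one$ and has
dimension at most $2c_m-1<\mu_m$. So $C_v\cap C_w=\C\one$.

If one $e_i$ were in $C_v+C_w$ for general $(v,w)$, then by
connectedness and renumbering all would be. This is again impossible.
\hfill$\Box$

\bigskip
Choose real polynomials $q_1,...,q_m$ of degree $d$ in one variable, each
with $d-1$ different real critical points, such that $\sum q_j(x_j)$ has
$\mu_m$ different critical values. The polynomial $\ii\sum q_j(x_j)$ is
fixed by the involution $g\mapsto g^*:=-\oooo g$, where the bar
conjugates the coefficients. Let $B_m$ be a small invariant ball around it.
For $g\in B_m$ the entries of $y(g):=\Imm u(g)$ are pairwise different,
and we number $g$ by height. Then $\xi_i(g^*)=\oooo{\xi_i(g)}$, so
\begin{equation}\label{7.2}
u(g^*)=-\oooo{u(g)},\qquad y(g^*)=y(g),\qquad C_{g^*}=\oooo{C_g}.
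\end{equation}
The image of the differential of $y$ at $g$ is
$L_g:=\Imm C_g=L_{g^*}$. Its complexification is $C_g+\oooo{C_g}$.

The pairs $(g,g^*)$ form a totally real submanifold of half dimension in
$B_m\times B_m$. It lies in no proper analytic subset. So by lemma
\ref{t7.1} there is a nonempty open set of $g\in B_m$ with
\begin{equation}\label{7.3}
C_g\cap\oooo{C_g}=\C\one\qquad\textup{and}\qquad
e_i\notin L_g\textup{ for all }i.
\end{equation}
On this set $\dim L_g=2c_m-1$. Also $\Ree u(g)$ is not constant there,
as otherwise $y(g)$ would lie in $C_g\cap\oooo{C_g}$.

\begin{lemma}\label{t7.2}
There are $g_7\in B_7$ and $g_8\in B_8$ with \eqref{7.3}, and a rational
subspace $E\subset\R^{\mu_7}\oplus\R^{\mu_8}$, such that
$$E\cap(L_{g_7}\oplus L_{g_8})=\R(\one,0)+\R(0,\one)+\R y,
\qquad y:=(y(g_7),y(g_8)).$$
\end{lemma}

{\bf Proof:}
Start with any pair with \eqref{7.3}. Choose a real subspace $E_0$ with
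this intersection such that $E_0+(L_{g_7}\oplus L_{g_8})$ is the whole
space. Then the map $y$ is transversal to $E_0$. Approximate $E_0$ by a
rational subspace $E$ which contains $(\one,0)$ and $(0,\one)$.
The map $y$ meets $E$ transversally at a nearby pair. There the
intersection again has dimension three, and it contains the three
given vectors.
\hfill$\Box$

\subsection{Sums of many blocks}\label{s7.2}
Let $\Lambda\subset\Z^{\mu_7}\oplus\Z^{\mu_8}$ be the lattice spanned by
the differences $e_a-e_b$ of unit vectors in the same summand.
It contains $\Lambda_0:=E^\perp\cap(\Z^{\mu_7}\oplus\Z^{\mu_8})$.
Choose $k_0$ such that $\Lambda_0$ is generated by sums of at most $k_0$
such differences. Write each large $n$ as
$$n=7k_7+8k_8\qquad\textup{with}\quad d+k_0\leq k_8<d+k_0+7.$$
Choose $n_0(d)$ such that for $n\geq n_0(d)$ we have $k_7\geq d+k_0$ and
\begin{equation}\label{7.4}
k_7\min_{a\neq b}|y_a(g_7)-y_b(g_7)|>k_8\max_{a,b}|y_a(g_8)-y_b(g_8)|.
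\end{equation}

Divide the $n$ variables into $k_7$ {\it slots} of size 7 and $k_8$ slots
of size 8. Let $m(\sigma)$ be the size of the slot $\sigma$. In each slot
choose $g^\sigma\in\{g_{m(\sigma)},g_{m(\sigma)}^*\}$. This gives
$2^{k_7+k_8}\geq2^{n/8}$ sums
\begin{equation}\label{7.5}
v=\sum_\sigma g^\sigma\in\PP_n.
\end{equation}
Their critical points are indexed by tuples $I=(i_\sigma)_\sigma$.
By \eqref{7.2}, the height
$$Y_I:=\Imm u_I(v)=\sum_\sigma y_{i_\sigma}(g_{m(\sigma)})$$
does not depend on the choices. A {\it level} is the set of all $I$
with a given height.

\begin{proposition}\label{t7.3}
There is one ordering of the tuples $I$ for which all the sums
\eqref{7.5} are rigid.
\end{proposition}

{\bf Proof:}
Splitting monomials according to the slots shows
$C_v\subset\bigotimes_\sigma C_{g^\sigma}$. It also shows that each
$h\in C_v$ is a sum of functions of $I$ which each depend on at most
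$d$ entries. In particular, for all choices,
$$\Imm C_v\subset L:=\bigotimes_\sigma L_{g_{m(\sigma)}}.$$

\medskip
{\it Step 1: The ordering.}
Let $\Omega$ be the space of real vectors which are orthogonal to $L$ and
have sum zero on each level. Consider a level with more than one element.
By \eqref{7.4} it contains a tuple $I$ which has different entries
$a\neq b$ in two slots of the same size $m$. By \eqref{7.3} there is
$\zeta\in L_{g_m}^\perp$ with $\zeta_a\neq0$. Put
$\zeta\otimes e_b-e_b\otimes\zeta$ in these two slots and $e_{i_\sigma}$
in the others. The resulting tensor is orthogonal to $L$.
It changes sign under the exchange of the two slots, so it lies in
$\Omega$. Its entry at $I$ is $\zeta_a\neq0$.

Hence a general $\omega\in\Omega$ is not constant on any level with more
than one element. Order the tuples by increasing height, and within each
level by weakly increasing $\omega_I$.

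Now let $h\in C_v$ be such that $\phi:=\Imm h$ is weakly increasing on
each level. On each level $\ell$ we have
$$\sum_{I\in\ell}\omega_I\phi_I=\frac{1}{2|\ell|}
\sum_{I,I'\in\ell}(\omega_I-\omega_{I'})(\phi_I-\phi_{I'})\geq0.$$
The sum over all levels is zero, because $\phi\in L$. So all terms
vanish. The term for the first and the last element of $\ell$ shows that
$\phi$ is constant on $\ell$. Thus $\phi_I$ depends only on $Y_I$.

\medskip
{\it Step 2: $\phi$ is an affine function of the height.}
Suppose that $\phi$ is not constant. The operator $\nabla_\sigma^{ab}$
takes the value at $i_\sigma=a$ minus the value at $i_\sigma=b$.
Let $r$ be maximal such that some difference
$$\nabla_{\sigma_1}^{a_1b_1}...\nabla_{\sigma_r}^{a_rb_r}\phi$$
in $r$ different slots is not identically zero. Then $1\leq r\leq d$.
By maximality these differences do not depend on the remaining entries.
They do not depend on the choice of slots of the given sizes either,
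since $\phi$ depends only on the height. So they are the values
$\beta(e_{a_1}-e_{b_1},...,e_{a_r}-e_{b_r})$ of a symmetric $r$-linear
form $\beta\neq0$ on $\Lambda$.

Fix the last $r-1$ arguments. As $\phi\in L$, the linear form
$\beta(\,\cdot\,,...)$ is induced by a vector in $L_{g_7}\oplus L_{g_8}$.
We claim that it vanishes on $\Lambda_0$. Consider a generator
$z=\sum_j(e_{a'_j}-e_{b'_j})$ with at most $k_0$ terms, and choose one
further slot for each term. Change the entries in these slots one after
the other from $b_j'$ to $a_j'$. This changes the $(r-1)$-fold difference
of $\phi$ by $\beta(z,...)$. The total height is unchanged, because
$y\in E$. So $\beta(z,...)=0$.

By lemma \ref{t7.2}, $\beta(\,\cdot\,,...)$ is a multiple of $y$.
By symmetry $\beta=\alpha y^{\otimes r}$ with $\alpha\neq0$.

Now use $r$ slots of size 7. By \eqref{7.3}, the complexification of
$L_{g_7}/\R\one$ is $C'\oplus\oooo{C'}$ with $C':=C_{g_7}/\C\one$.
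So its $r$-th tensor power is a direct sum of $2^r$ spaces.
The restriction of $\beta$ is the imaginary part of an $r$-fold
difference of $h$. Therefore it lies in the sum of two of these spaces.
But $y(g_7)=(u(g_7)-\oooo{u(g_7)})/2\ii$ has nonzero components in both
$C'$ and $\oooo{C'}$. So $y(g_7)^{\otimes r}$ has nonzero components in all
$2^r$ spaces. This forces $r=1$.

\medskip
{\it Step 3: Conclusion.}
We have shown $\phi_I=\alpha Y_I+\alpha'$ with $\alpha,\alpha'\in\R$.
So $h-\alpha u(v)-\ii\alpha'\one$ is a real vector in $C_v$.
As a function of one entry $i_\sigma$ it lies in
$C_{g^\sigma}\cap\oooo{C_{g^\sigma}}=\C\one$. Hence it is constant, and
$h\in\R u(v)+\C\one$.
\hfill$\Box$

\bigskip
{\bf Proof of theorem \ref{t3.1} (c):}
The sums $w=\sum_\sigma w^\sigma$ with arbitrary
$w^\sigma\in B_{m(\sigma)}$ form a contractible family in $\PP_n$ which
contains all the sums \eqref{7.5}. Mark their top parts by parallel
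transport, so that they lie in $A$.

The critical values of a block $w^\sigma$ have different heights, and
its gradient is proper. Hence the unstable manifold of each critical
point, for the Euclidean gradient flow of $\Ree w^\sigma$, is a Lefschetz
thimble over the horizontal ray to the right. The unstable manifold of
the critical point $\xi_I$ of $w$ is the product of these thimbles.
It is closed and contains no other critical point, even if its ray meets
other critical values. So it is a thimble, and it varies continuously
with $w$. Cut it off at a large value of $\Ree w$. After the rescaling
$w\mapsto s^dw(x/s)$, its boundary gives a class $\pm\delta_I\in Ml(f)$.
This class is constant in our family.

The truncated thimbles are compact and persist under the perturbation
$s^eq$ in \eqref{6.2}. So for each sum $v$ in \eqref{7.5} and small $s>0$,
the good basis of $t_v(s)$ consists of the $\pm\delta_I$, in the ordering
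of proposition \ref{t7.3}. It is the same for all $v$.

The vectors $u(v)$ have the same nonconstant imaginary part. Their real
parts are $\sum_\sigma\pm\Ree u_{i_\sigma}(g_{m(\sigma)})$, where the signs
record the choices. As $\Ree u(g_m)$ is not constant, no two of these
differ by a constant. So proposition \ref{t6.4} applies. For all small
$N$, the points $t_v(s)$ lie in $2^{k_7+k_8}\geq 2^{n/8}$ different Stokes
regions.
\hfill$\Box$

\end{document}
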